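\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill$\diamondsuit$\medskip}
\newcommand{\claim}[1]{\medskip\noindent\underline{Claim #1}--}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\sel}{\mathrm{sl}}
\newcommand{\sm}{\setminus}

\title{Which iterated torus knots are exchange reducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{M1} Menasco asserted that all iterated torus knots ({\it cable knots}, as he calls them) are exchange reducible, and hence transversally simple. Etnyre and Honda \cite{EH2} found a counterexample. The addendum \cite{M2} replaced the assertion by an alternative: a closed braid representing a cable knot reduces either to the standard braid, or to an iterated cabling of a braid with an interlocking homogeneous twisting rectangular block presentation. This leaves open for which knot types the second case is a real obstruction. Our purpose is to decide the question for every cable knot, by a finite test on its cabling coefficients.

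We need some notation to state the test. A vector $w=(k,m)$ stands for $k$ longitudes and $m$ meridians (the reverse of the order in \cite{M2}). We write $x(w)=k$ and $s(w)=m/k$. Let $K_0$ be the unknot, and let $K_i$ be the cable of $K_{i-1}$ in the primitive class $f_i=(p_i,q_i)$, where $p_i\ge2$ and $|q_1|>p_1$. The knot $K=K_h$ has a standard closed braid, of index $p_1\cdots p_h$. It is {\em exchange reducible} if every closed braid representing it can be brought to this one by braid isotopies, exchange moves and destabilizations.

A primitive vector $v$ with $x(v)\ge2$ is the sum of its two Farey parents $v^-$ and $v^+$, where $s(v^-)<s(v)<s(v^+)$. Call $v$ an {\em approximant} of $f=(p,q)$ if
$$s(v^-)<q/p<s(v^+).$$
The approximants are $f$ and its non-integral ancestors in the Farey tree, so they have $x(v)\le p$. For $v=(1,m)$ we put $v^\pm=(1,m\pm1)$. Let
$$B(f)=\{0\}\cup\{(1,j): j<q/p\}\cup\{\mbox{approximants of $f$ of slope}\le q/p\}.$$

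Now define sets $E_i\subset\mathbb Z^2$, starting with $E_0=\{(k,-1):k\ge2\}$. Write $f_i=(p,q)$. If $v=(k,m)\in E_{i-1}$, $n\ge1$ and $v-nf_i\in B(f_i)$, call
$$\bigl(n+1,\ (n+1)pq-kq+mp\bigr)$$
a {\em descendant} of $v$. Let $E_i$ be the set of all descendants. We say that $K$ is {\em resonant at stage $i$} if an approximant of $f_i$ belongs to $E_{i-1}$. Since $k\le(n+1)p$ above, this is a finite check.

\begin{thm}\label{main}
Let $K$ be a cable knot with $q_1>0$. The following are equivalent.
\begin{itemize}
\item[(a)] $K$ is exchange reducible.
\item[(b)] $K$ is transversally simple.
\item[(c)] $K$ is Legendrian simple.
\item[(d)] $K$ is resonant at no stage.
\end{itemize}
When they hold, any two closed braid representatives of $K$ with the same braid index and algebraic length are related by exchange moves and braid isotopies.

A cable knot with $q_1<0$ is Legendrian and transversally simple. It is exchange reducible exactly when its mirror image is.
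\end{thm}

For $h=2$ the equivalence of (b), (c) and (d) is due to Etnyre, LaFountain and Tosun \cite{ELT}, and the intervals $(s(v^-),s(v^+))$ are their intervals of influence. For longer cablings, simplicity was obtained for restricted cabling slopes or under uniform thickness hypotheses \cite{EH2,L1,T,CEM}. LaFountain \cite{L2} found infinitely many non-simple cables of each positive cable knot, and left a fuller classification open. Chakraborty, Etnyre and Min \cite{CEM} expressed the classification of cables in terms of the solid tori around the companion, under a thickening hypothesis. Exchange reducibility was proved for torus knots in \cite{M2}, and (a)$\Rightarrow$(b) is the theorem of Birman and Wrinkle \cite{BW}.

Theorem \ref{main} treats all lengths and slopes, and gives the converse of the Birman--Wrinkle theorem for $q_1>0$. The sets $E_i$ record solid tori that cannot be thickened. They can contain more than the vectors $(k,2\,\mathrm{genus}-1)$ listed in the arXiv version of \cite{L2}, and the extra vectors produce further non-simple cables. We use neither uniform thickness nor the results of \cite{L1,L2}.

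The paper is organized as follows. In \S\ref{s:tori} we set up the analysis of convex tori. In \S\ref{s:upper} we restrict the solid tori around a cable knot that fail to thicken, and in \S\ref{s:build} we build all those that the restrictions allow. Theorem \ref{main} is proved in \S\ref{s:proof}, and \S\ref{s:ex} works out examples.

\section{Convex tori and their bypasses}\label{s:tori}

Solid tori have convex boundary and, unless stated otherwise, lie in the standard contact $S^3$. Nested solid tori of one knot type are concentric. If $\partial V$ has $2g$ dividing curves in the primitive class $u$, with $x(u)>0$, put $v(V)=gu$ and $s(V)=s(u)$. We call $V$ {\em two-curve} if $g=1$. A two-curve $V$ of integral slope is a standard neighborhood of a Legendrian knot.

Put $\ell(x,y)=py-qx$ for $f=(p,q)$. The rotation number of a ruling or Legendrian divide is linear in its class. So there is $e(V)\in\mathbb Z^2$ such that this number is $-\ell(e(V))$, for every $f$. Define
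$$P(V)=e(V)+v(V),\qquad Q(V)=e(V)-v(V).$$
A ruling or divide in the class $f$ has $\tb=pq-t(V)$, and its transversal push-off has self-linking number $\sigma(V)$, where
$$t(V)=|\ell(v(V))|,\qquad \sigma(V)=pq+\min\{\ell(P(V)),\ell(Q(V))\}.$$
A standard neighborhood of $\Lambda$ has $P=(1,\sel(\Lambda))$, where $\sel=\tb-\mathrm{rot}$. The Bennequin inequality for a meridian disc says that $x(P)\ge1$ and $x(Q)\le-1$. Call $V$ {\em $P$-extremal} or {\em $Q$-extremal} if the corresponding equality holds, and {\em extremal} if either does.

The following facts come from the classification of Giroux and Honda \cite{Gi1,H1,H3}.
\begin{itemize}
\item[(F1)] A nontrivial bypass either changes $g$ by one, or has $g=1$ and spans a basic slice. One that lowers $g$ is a {\em reduction}, inward or outward. Its {\em position} is the middle dividing curve of the attaching arc. The side and position determine the layer that it spans.
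\item[(F2)] If $V_1\subset V_2$ then $s(V_1)\le s(V_2)$. If the slopes agree, $V_2\sm V_1$ is circle-invariant and is determined by the dividing set of a horizontal annulus. Otherwise it can be crossed by reductions, basic slices and reversed reductions, passing through any intermediate slope. A solid torus contains two-curve solid tori of all slopes up to its own. Solid tori, and such layers, with two-curve boundary are determined by their slopes and relative Euler class.
\item[(F3)] A bypass changes $e$ by plus or minus the change in $v$. It therefore fixes $P$ or $Q$, which we call its {\em pivot}. Basic slices inside one basic slice have the same pivot. Changing the side of a reduction, or the parity of its position, changes its pivot. Reductions on opposite sides give an overtwisted disc if their positions agree, and span an $I$-invariant layer if their positions are adjacent.
\item[(F4)] The extremal solid tori are the rotationally symmetric neighborhoods of transversal knots, with boundary perturbed to be convex. A $P$-extremal $V$ is determined by $v(V)$. Every two-curve $V_1\subset V$ with $s(V_1)\ge\lfloor s(V)\rfloor$ has $P(V_1)=P(V)$. The same holds for $Q$.
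\item[(F5)] Suppose a layer consists of reductions of a torus with $g\ge2$ followed by a basic slice, all with one pivot. Then it contains reductions at all $g$ positions with that pivot, and any $g-1$ of them can be made together. (A convex annulus ending on a divide of the far boundary has $g$ unnested boundary-parallel arcs, by the Euler class.) This applies to extremal solid tori.
\end{itemize}

A bypass along a ruling in the class $f$ is an {\em $f$-step}. It lowers $t$ without crossing the slope $q/p$, so it does not lower $\sigma$. No reduction lowers $\sigma$. Every $V$ contains a solid torus $V_*$ with
\begin{equation}\label{star}
v(V_*)\in B(f),\qquad t(V_*)\le t(V),\qquad \sigma(V_*)\ge\sigma(V).
\end{equation}
To find it, reduce to two curves. Then descend to the slope $q/p$ if $s(V)>q/p$, and otherwise replace $v$ by $v^-$ until $v\in B(f)$. Note also that for $0\ne a\in B(f)$, every vector of smaller slope has larger $|\ell|$ than $a$.

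Call $V$ {\em terminal} if it has no outward reduction and, in case it is two-curve, lies in no solid torus with vector $v(V)^+$. Making these two moves as long as possible thickens any solid torus to a terminal one. If $s(V)<q/p$ and $V$ is not terminal, it has an outward $f$-step. The terminal unknotted solid tori are those with $v=(k,-1)$, $k\ge1$.

A {\em chain} is a sequence of solid tori in which neighbors differ by a contact isotopy or one bypass. Isotopic convex tori are joined by a chain, by isotopy discretization \cite{H4}. The next lemma is the method of \cite{EH2,ELT,CEM}.

\begin{lemma}\label{chain}
Let $V_0,V_1$ represent one nontrivial knot, and let $T_a$ be the push-off of a ruling or divide in the class $f$ on $\partial V_a$. If $T_0$ is transversally isotopic to $T_1$ or to a stabilization of it, then $V_0$ and $V_1$ are joined by a chain on which $\sigma\ge\sigma(V_0)$.
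\end{lemma}
\pf
Stabilize the two Legendrian curves on their tori, the first only negatively, until they are Legendrian isotopic and have $\tb<pq$. We may then assume they coincide in a curve $L$. The cabling annulus is unique up to isotopy, so there is a chain all of whose boundaries contain $L$. A Legendrian curve on a convex torus is a stabilization of a ruling or divide \cite{EH1}. Hence $\sigma\ge\sel(L)=\sigma(V_0)$ along the chain.
\qed

Let $X$ be $S^3$ or a solid torus, and let $W\subset X$ be a solid torus or empty. Solid tori between $W$ and $X$ are {\em equivalent} if they are related by a contactomorphism of $X$ that fixes $W$ and $\partial X$ and respects the orientations of the cores. Two solid tori are {\em twins} if they are reductions, on the same side and at opposite positions, of one solid torus with $g=2$. The gluing device in the next proof is Honda's \cite{H3}.

\begin{lemma}\label{diamond}
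Reduce $V$ in $X\sm W$ as long as possible. Any two outcomes are related by equivalences and passages between twins. The same holds if only inward, or only outward, reductions are allowed. Reductions of $V$ on the same side and at the same position are equivalent.
\end{lemma}
\pf
Let $V_1,V_2$ be reductions at positions $a,b$. By induction on $g$, it suffices to show that they are equivalent, are twins, or have equivalent reductions.

Suppose they are on opposite sides, so $a\ne b$. If $b=a\pm1$, they bound an invariant layer. Otherwise the horizontal annulus between them has one boundary-parallel arc at each end and $2g-4$ arcs across. The slope cannot turn through $\pi$, so $g\ge3$, and a torus in the middle is a reduction of both.

Suppose they are on the same side $M=B_a\cup M_1=B_b\cup M_2$, where $B_a,B_b$ are the bypass layers. Glue to $M$, abstractly, the layer $B'$ of a reduction to the other side at position $a\pm1$. Then $B'\cup M\cong M_1$. If $b=a$ this gives $M_1\cong M_2$, hence an equivalence. If $b=a\pm1$, it would make $B'\cup M$ both tight and overtwisted. For $g=2$ only twins remain.

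For $g\ge3$, choose the position of $B'$ not adjacent to $b$. The reduction at $b$ survives in $B'\cup M$, so $M_1$ has it. Symmetrically, $M_2$ has the reduction at $a$. The two double reductions span isomorphic layers. Cancelling these by two gluings, as above, shows that the results are equivalent.
\qed

\section{Terminal solid tori around a cable knot}\label{s:upper}

Fix $i$ and write $f=f_i=(p,q)$. The letters $U,V,N$ denote solid tori of type $K_{i-1}$. Primed letters and $W$ denote solid tori of type $K_i$, in cabling position with respect to them.

A {\em fiber} for $V'$ is a Legendrian knot outside $V'$ that is isotopic there to the longitude $(1,pq)$. Its {\em twisting} is $pq-\tb$. A {\em step} of $V'$ is a bypass along that longitude. By the imbalance principle, $V'$ has an outward step whenever some fiber has smaller twisting than the rulings of $\partial V'$. If $s(V')<pq$, such a step is a reduction or the passage to $v(V')^+$.

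Suppose that $v(V)\in B(f)$ and $t=t(V)>0$. Suppose also that a convex annulus joins rulings of $\partial V$ and $\partial V'$, and that all its $2t$ dividing curves run across. A neighborhood $Y$ of the two tori and the annulus is a product $F\times S^1$, with $F$ a pair of pants, foliated by Legendrian fibers. It is therefore a $t$-fold fiberwise cover of the manifold of cooriented contact elements of $F$. We call $U=V\cup Y\cup V'$ a {\em splitting}. Edge rounding gives an integer $n$ with
\begin{equation}\label{round}
v(U)=v(V)+nf,\qquad v(V')=\bigl(n+1,(n+1)pq-t\bigr).
\end{equation}
Here $n\ge0$ if $s(V')<pq$, and if $n<0$ both right sides must be negated. Conversely, all data satisfying (\ref{round}) are realized by such a cover $Y$.

The rulings on the three tori are Legendrian isotopic, and the relative Euler class of $Y$ vanishes. A meridian disc of $U$ meets $V$ once and $V'$ exactly $p$ times. So for $n\ge0$,
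\begin{equation}\label{euler}
x(P(U))-1=\bigl(x(P(V))-1\bigr)+p\bigl(x(P(V'))-1\bigr),
\end{equation}
and similarly for $Q$. Thus $U$ is $P$-extremal if and only if $V$ and $V'$ are.

A {\em cap} for a boundary torus of $Y$ is an extremal solid torus, with any meridian, whose slopes (meridian included) avoid the fiber slope. Its {\em sign} says whether its core, oriented along the fibers, is positively or negatively transverse. A cap that is a standard neighborhood has both signs. The construction below is familiar from \cite{Gi2,Ms,Gh,ELT}.

\begin{lemma}\label{caps}
Attach caps of one sign to some boundary tori of $Y$. The result embeds in a closed tight manifold. If its boundary is incompressible, this stays true after attaching to one boundary torus a rotationally symmetric layer of that sign and of any length.
\end{lemma}
\pf
For $t=1$, embed $Y$ in the manifold of cooriented contact elements of a sphere with three cone points of large order. Adding a small multiple of a connection form to the contact form makes the structure transverse to the fibers, with either sign. The singular fibers become push-offs of Legendrian cores. Remove thin rotationally symmetric neighborhoods of them. What remains is $Y$ with three short layers of the chosen sign, ending at pre-Lagrangian tori. For general $t$, pass to the fiberwise cover.

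Prolong each layer and collapse it at the desired meridian. The structure stays transverse to the fibers as long as the fiber slope is not reached. Transverse structures on Seifert manifolds are universally tight \cite[Proposition 4.4]{Ms}, also when there is boundary \cite{LO}. This proves the first statement.

For the second, join two copies along their pre-Lagrangian boundaries by long layers. Gluing universally tight pieces along incompressible pre-Lagrangian tori preserves universal tightness \cite{Co}.
\qed

\begin{lemma}\label{split}
Let $X$ be $S^3$, or a solid torus of type $K_{i-1}$ and slope less than $q/p$. Suppose the rulings of $V'\subset X$ have twisting $t>0$, and no fiber in $X\sm V'$ has smaller twisting. Then there is a splitting $U=V\cup Y\cup V'\subset X$ such that $U$ has no outward $f$-step in $X$.
\end{lemma}
\pf
Put a fiber of twisting $t$ on the boundary of a solid torus $V\subset X\sm V'$, and replace $V$ by $V_*$ as in (\ref{star}). By minimality $t(V)=t$. A boundary-parallel arc in the annulus, or an outward $f$-step of $U$, would give a fiber of smaller twisting.
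\qed

\begin{lemma}\label{extremal}
Let $U=V\cup Y\cup V'$ be a splitting with $n\ge0$. Suppose that $s(U)$ is an integer, or that $i=1$, $q>0$ and $v(U)=(k,-1)$. Then $V'$ and $U$ are extremal.
\end{lemma}
\pf
Since $s(V)\le\lfloor q/p\rfloor$ and $v(V)\in B(f)$, the torus $V$ is a standard neighborhood. By (\ref{euler}) it suffices to treat $V'$, and we may assume $n\ge1$. In the two cases (\ref{round}) gives, with $s=s(U)$,
\begin{equation}\label{decr}
s(V')=p^2s+\frac{(p-1)(q-ps)}{n+1},\qquad\mbox{respectively}\qquad s(V')=\frac{pq-p-q}{n+1}.
\end{equation}
Both expressions decrease strictly with $n$, and both are at most $pq-1$.

Shrink $V'$ to a standard neighborhood by steps, that is, by reductions and then passages $v\mapsto v^-$. If $V'$ is not extremal, both pivots occur. Say the first is $P$, and let $W$ be the torus reached just before the first step with pivot $Q$.

Thicken $W$ by steps inside $U$ until Lemma \ref{split} applies. We get $W_1$ with a splitting $U_1\subset U$ of twisting less than $t$. As $U_1$ has no outward $f$-step in $U$, it has the same integral slope as $U$ in the first case, and $v(U_1)=(k_1,-1)$ in the second. So its value of $n$ is smaller, and $s(W_1)>s(V')\ge s(W)$ by (\ref{decr}). Hence the thickening includes a change of slope.

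All these outward steps have pivot $P$. To see this, replace $V'$ by the $P$-extremal solid torus with the same boundary. This does not alter $U\sm W$, and by Lemma \ref{caps} and (\ref{euler}) it makes $U$ tight and $P$-extremal. The rulings of $W$ then have self-linking number $\sigma(U)$. A step with pivot $Q$ would raise this number and give $\sigma(U_1)>\sigma(U)$. That contradicts (F4), since $s(U_1)\ge\lfloor s(U)\rfloor$.

Return to the original $V'$. If $W$ is two-curve, its inward and outward steps have opposite pivots and together form a basic slice, contrary to (F3). Otherwise (F5) gives an outward reduction of $W$ at the position of its inward one, and hence an overtwisted disc.
\qed

\begin{prop}\label{structure}
For every cable knot $K_i$, $i\ge1$, the following hold.
\begin{itemize}
\item[(1)] Every $V'$ has $s(V')\le pq$.
\item[(2)] A terminal $V'$ with $s(V')<pq$ has a splitting in which $U$ is terminal and $U,V,V'$ are extremal. In particular, terminal solid tori are extremal or have integral slope.
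\item[(3)] Basic slices on the two sides of a two-curve $V'$ of non-integral slope have the same pivot.
\end{itemize}
Statement (3) also holds for the unknot at slopes less than $-1$.
\end{prop}
\pf
First, (2) implies (3). Shorten the two slices so that they lie between consecutive integers $r$ and $r+1$, and thicken the outer torus to a terminal one. If its slope is at least $r+1$, both slices lie in one basic slice. Otherwise it is extremal and (F4) applies. For the unknot and $r\le-2$ the first case always occurs. We now prove (1) and (2) by induction.

Suppose $s(V')>pq$. Shrink $V'$ to have two curves and slope $pq+1/j$, so that its rulings have twisting $1$. A fiber of twisting $0$ would lie on a larger torus of slope $pq$, which is impossible. So Lemma \ref{split} applies, with $n=-j-1$, $v(V)=f^-$ and $v(U)=f^++jf$. Thus $U\sm V$ consists of two basic slices meeting at the slope $q/p$. Each raises $\ell(v)$ by one. The rulings of $V$ and $U$ have equal rotation numbers, so the two pivots differ. This contradicts (3) for $K_{i-1}$. (If $i=1$ and $q>0$, the slope $q/p$ does not occur at all.)

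Now let $V'$ be terminal with $s(V')<pq$. It has no outward step, so Lemma \ref{split} gives a splitting with $U$ terminal. Either $U$ is extremal, by induction, or Lemma \ref{extremal} applies. Now use (\ref{euler}).
\qed

\begin{prop}\label{upper}
Suppose there is no resonance at stages $\le i$. If $V'$ is terminal and extremal and $x(v(V'))\ge2$, then $v(V')\in E_i$.
\end{prop}
\pf
For $s(V')<pq$ this follows by induction from Proposition \ref{structure}(2) and (\ref{round}). So let $v(V')=(m,mpq)$ with $m\ge2$.

There are fibers of twisting $0$, so $V'$ lies in a solid torus $U$ of slope $q/p$. Choose $U$ with as few dividing curves as possible, say $2j$. Choose a two-curve $V\subset U\sm V'$ of slope $q/p$. The structure on $U\sm(V\cup V')$ is circle-invariant \cite{H2}. A section of it and a meridian disc $D$ of $V'$ form a horizontal annulus $A$ of $U\sm V$. The dividing set $\Gamma$ of $A$ has two arcs across and $j-1$ arcs with both ends on $\partial U$.

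A basic slice in $V$ provides a bypass that closes off one of the two regions of $A\sm\Gamma$ meeting $\partial V$. Call this region $\Omega_0$. If $j=1$, then $U$ is not terminal, since $f\notin E_{i-1}$. By Proposition \ref{structure}(3), an outward bypass of $U$ then closes off the other region. If $j\ge2$, then $U$ is terminal, hence extremal, and $jf\in E_{i-1}$. In this case the $j-1$ arcs are unnested and $\Omega_0$ is a rectangle.

Since $V'$ is extremal, $\Gamma\cap D$ consists of $m$ arcs around a central region. This lies in some region $\Omega$ of $A\sm\Gamma$. If two of the $m$ arcs lay on one component of $\Gamma$, then $\Omega\sm D$ would contain a bigon, giving an outward reduction of $V'$. If $\Omega$ were a closed-off rectangle, $\Omega\sm D$ would contain a rectangle leading to the bypass, again giving a reduction. So $j\ge2$, the region $\Omega$ is the one bordered by all $j+1$ components of $\Gamma$, and $m\le j+1$.

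On the other hand, $D$ meets each of the $j-1$ arcs and at least one side of $\Omega_0$. Otherwise $U$ would have an inward reduction missing $V'$. So $m$ is $j$ or $j+1$, and $v(V')$ is a descendant of $jf$.
\qed

\section{Building terminal solid tori}\label{s:build}

If $q_1<0$, then $E_1$, and so every later $E_i$, is empty. In this section $q_1>0$. Put $\chi_0=-1$ and $\chi_i=p_i\chi_{i-1}+(p_i-1)q_i$. Then $E_1=\{(k,\chi_1):k\ge2\}$.

\begin{lemma}\label{arith}
For $i\ge1$, all slopes in $E_i$ lie in $(0,\chi_i]$. Among the elements of $E_i$ with a given slope, at most one has a descendant.
\end{lemma}
\pf
Let $v=(k,m)\in E_{i-1}$ with $i\ge2$, and put $a=v-nf\in B(f)$ and $t=k(q-ps(v))\ge0$. By induction $m>0$, so $q>0$. The descendant has second coordinate $(p-x(a))q+pm>0$. Its slope $pq-t/(n+1)$ is at most $\chi_i=pq-(q-p\chi_{i-1})$, because $s(v)\le\chi_{i-1}$ and $k\ge n+1$.

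We show next, by induction, that
\begin{itemize}
\item[(i)] in $E_i$, $s(v_1)>s(v_2)$ implies $x(v_1)\le x(v_2)$;
\item[(ii)] distinct elements of equal slope are a pair $j(1,p_iq_i)$, $(j+1)(1,p_iq_i)$.
\end{itemize}
A vector of integral slope has a descendant only if $x(a)=1$. So (ii) gives the second assertion of the lemma.

Let distinct $v_1,v_2\in E_{i-1}$ have descendants. We may assume $s(v_1)>s(v_2)$, so that $k_1\le k_2$ and $t_1<t_2$. If $t_1=0$, the descendants of $v_1$ have slope $pq$ and first coordinates $k_1/p$ and $k_1/p+1$. That of $v_2$ has smaller slope, and first coordinate $\lceil k_2/p\rceil\ge k_1/p+1$, since $p\nmid k_2$.

If $t_1>0$, then $n_r+1=\lceil k_r/p\rceil$ for $r=1,2$, and
$$\frac{p(n_r+1)}{t_r}=\frac1{q-p\,s(v_r)}+\frac1{p\,s(f-a_r)-q}.$$
The nonzero elements of $B(f)$ lie in order on a convex polygonal path ending at $f$. Along it $|\ell(a)|$ decreases and $s(f-a)$ does not increase. So the right side is strictly larger for $r=1$, and the descendant of $v_1$ has the larger slope. This proves (i) and (ii).
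\qed

Let $N'$ be a solid torus with $x(v(N'))\ge2$. We say that $W\subset N'$ lies {\em high} in $N'$ if $W=N'$, or if $N'$ is two-curve and $s(W)>s(v(N')^-)$.

\begin{lemma}\label{local}
Let $N=V\cup Y\cup N'$ be a splitting with $N$ extremal and $n\ge1$. Let $W$ lie high in $N'$.
\begin{itemize}
\item[(1)] $N$ has no inward reduction missing $W$. If $N$ is two-curve, every $U$ with $W\subset U\subset N$ lies high in $N$.
\item[(2)] Let $N'$ be two-curve. Every two-curve outcome of outward reductions of $W$ in $N$ is equivalent to a solid torus in $N'$.
\item[(3)] If $i=1$ and $v(N)=(k,-1)$, then $N'$ is terminal, and (2) holds with $S^3$ in place of $N$.
\end{itemize}
\end{lemma}
\pf
The torus $V$ arises by Legendrian surgery from a cap of both signs. If $x(v(V))=1$ it is itself such a cap. Otherwise take the standard neighborhood with meridian $v(V)^+$. This is a cap because $q/p<s(v(V)^+)$, and $V$ is a negative contact surgery on its core \cite{DG}. Legendrian surgery preserves tightness of closed manifolds \cite{W}. So the tightness conclusions of Lemma \ref{caps} hold, for either sign, with $V$ in place of a cap. If $N'$ is two-curve, then $N'\sm W$ also embeds in a cap of both signs, namely the standard neighborhood with meridian $v(N')^-$.

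(1) Let $t\ge2$, and suppose $N$ has an inward $f$-step missing $W$. Attaching a bypass along the same arc from outside creates an overtwisted disc. That bypass stops short of the slope $q/p$, so it lies in a cap. This contradicts Lemma \ref{caps}. In particular there is no inward reduction.

Let $N$ be two-curve, with $v=v(N)$. Since $x(v)>p$, we have $s(v^+)\le q/p$. So $|\ell(v^-)|<t$ if $t\ge2$, and $v^-=v-f$ if $t=1$. If some $U$ is not high, then $W$ lies in a solid torus $U_1\subset N$ with vector $v^-$. For $t\ge2$ this yields an inward $f$-step, which we have excluded. For $t=1$, thicken $W$ in $U_1$ until Lemma \ref{split} applies. The splitting has twisting $1$ and parameter less than $n$. Hence $s(W)\le pq-1/n=s(v(N')^-)$, a contradiction.

(2) Some outcome lies in $N'$. By Lemma \ref{diamond}, it is enough to treat twins $W_1=W_0\cup B_1\subset N'$ and $W_2=W_0\cup B_3$, with subscripts on $B$ denoting positions. Glue to $N\sm W_0$ the layer $B'$ of an inward reduction at position $3$. The result is overtwisted, because of $B_3$.

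Now $B'\cup B_1$ is a rotationally symmetric layer turning through $\pi$, with pivot opposite to that of $B_1$. By Lemma \ref{caps}, attaching it to $N\sm W_1$ gives a tight manifold, unless $N'\sm W_1$ changes the slope and has the pivot of $B_1$. So that is the case. By (F5), $N'\sm W_0$ contains a reduction at position $3$, and this is equivalent to $W_2$.

(3) Here $S^3\sm N$ is a cap of both signs, and $S^3\sm N'$ has incompressible boundary. Repeat the proof of (2), and apply the first argument of (1) at $\partial N'$.
\qed

\begin{prop}\label{exist}
Suppose there is no resonance at stages $\le i$, where $i\ge1$.
\begin{itemize}
\item[(1)] Every element of $E_i$ is the vector of a terminal solid torus with $P=(1,\chi_i)$.
\item[(2)] Let $N'$ be terminal, two-curve and of non-integral slope. If $W$ lies high in $N'$ and $\widehat N'\supset W$ is terminal, then $v(\widehat N')=v(N')$, and $\widehat N'\sm W\cong N'\sm W$ relative to $\partial W$.
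\end{itemize}
\end{prop}
\pf
We use induction on $i$. Each $v\in E_{i-1}$ is the vector of a terminal $N$ with $P=(1,\chi_{i-1})$; for $i=1$ take a neighborhood of the standard transversal unknot.

Let $v'$ be a descendant of $v$ with $t=-\ell(v)>0$. Attach positive caps $V,N'$ to the corresponding $Y$. By Lemma \ref{caps} and (\ref{euler}) the result is a tight $P$-extremal solid torus with vector $v$. So it is a copy of $N$. This gives $N'\subset N$ with vector $v'$, and comparing rulings gives $P(N')=(1,\chi_i)$. The torus $N'$ of (2) also has a splitting with $N$ terminal and extremal, by Proposition \ref{structure}. We treat the two situations together. Let $W$ lie high in $N'$ and let $\widehat N'\supset W$ be terminal.

{\em The case $i=1$.} Part (1) is Lemma \ref{local}(3). For (2) we use the covering argument of \cite{Gi2,ELT}. The manifold $S^3\sm W$ embeds in $Y$ capped by three standard neighborhoods. There the contact structure is tangent to a Seifert fibration, whose singular fibers have orders $p$, $q$ and a number greater than $p+q$. The base is therefore covered by $\mathbb R^2$. The corresponding cover is $\mathbb R^2\times S^1$ with the form $\cos t\theta\,dx-\sin t\theta\,dy$, in which every fiber has twisting at least $t$.

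So if $v(N')=(k',\chi_1)$, then $v(\widehat N')=(\widehat k,\chi_1)$ with $\widehat k\ge k'$. Also $s(\widehat N')>s(v(N')^-)$. This forces $\widehat k=k'$ unless $\chi_1=1$. If $\chi_1=1$, then $W$ lies high in $\widehat N'$ too, and $\widehat k=k'$ by symmetry.

{\em The case $i\ge2$.} If $s(\widehat N')<pq$, let $\widehat N$ be the terminal torus of its splitting. Otherwise let $\widehat N\supset\widehat N'$ have slope $q/p$. The companion torus is unique up to isotopy, so a chain $U_0,\dots,U_l$ joins $N$ to $\widehat N$ in $S^3\sm W$.

Suppose $N$ is two-curve. We claim that each $U_r$ lies high in a terminal $N_r$ with $v(N_r)=v(N)$ and $N_r\sm W\cong N\sm W$. For an inward move keep $N_r$ and use Lemma \ref{local}(1). For an outward move thicken $U_{r+1}$ to a terminal $N_{r+1}$. Then $N_{r+1}\sm U_r\cong N_r\sm U_r$ by (2) for $K_{i-1}$, and Lemma \ref{local}(1) applies again. It follows that $s(\widehat N)<q/p$, so $\widehat N$ is terminal. One more use of (2) gives $v(\widehat N)=v(N)$ and $\widehat N\sm W\cong N\sm W$.

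Suppose $N$ has more than two curves. It has no reduction in $S^3\sm W$, by terminality and Lemma \ref{local}(1), and it has no twin. By Lemma \ref{diamond} and induction on $r$, each $U_r$ reduces to a torus equivalent to $N$. In particular no move changes the slope. So $\widehat N$ is terminal, with the slope of $N$, and both vectors have descendants. By Lemma \ref{arith} they are equal, so $\widehat N$ is equivalent to $N$.

In both cases $v(\widehat N')=v(N')$ by (\ref{round}), and we may regard $\widehat N'$ as lying in $N$. Taking $W=N'$ shows that the thickening of $N'$ to a terminal torus makes no move. This proves (1) when $t>0$.

{\em The layers in (2).} Reduce $W$ outward in $\widehat N'$ to a two-curve $W_2$. By Lemma \ref{local}(2) or (3), we may assume after an equivalence that $W_2\subset N'$. The layers $N'\sm W_2$ and $\widehat N'\sm W_2$ have the same boundary slopes. By (F4), each is crossed using only the pivot for which $W_2$ is extremal. So they are isomorphic, by (F2).

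{\em Descendants with $t=0$.} Here $v=jf$, and $j\ge2$ since there is no resonance. Fiber $N$ by curves in the class $f$, over a disc with one cone point of order $p$. By (F4) we may take the contact structure to be circle-invariant. Its dividing set is $j$ arcs cutting off bigons, with the cone point in the central region.

Choose a disc $D$ in the central region, away from the cone point, and push one finger of $D$ across each arc. Optionally push a second finger across one of the arcs, so that the cone point lies between these two fingers. The preimage $N'$ of $D$ has $P=(1,\chi_i)$ and vector $j(1,pq)$ or $(j+1)(1,pq)$.

The $p$-fold cover of $N\sm N'$ that unwinds the cone point is a product. Its dividing set has no closed curves and no boundary-parallel arcs. Gluing on one reduction layer therefore creates no contractible dividing curve, and leaves it tight \cite{Gi2,H2}. So neither boundary torus of $N\sm N'$ has a reduction into $N\sm N'$.

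Suppose $N'$ had an outward reduction in $S^3$, and enclose it in a solid torus $U$. As above, $U$ reduces in $S^3\sm N'$ to a torus equivalent to $N$. An inward reduction can be cancelled by gluing on a layer, so $U\sm N'$ embeds in $N\sm N'$ relative to $\partial N'$. This is a contradiction.
\qed

\section{Proof of Theorem \ref{main}}\label{s:proof}

Legendrian simplicity implies transversal simplicity \cite{EH1}, and so does exchange reducibility \cite{BW}. A knot with $q_1<0$ is never resonant, and exchange reducibility is preserved by mirroring. The theorem therefore follows from four claims.

\claim1{\em If $K$ is resonant at no stage, it is Legendrian simple.}

We show by induction that $K_i$ is Legendrian simple and that all its nondestabilizable representatives have the same invariant $\tb=\tau_i$. For the unknot this is \cite{EF}. For $\Lambda$ of type $K_{i-1}$, let $R(\Lambda)$ be a ruling in the class $f$ on its standard neighborhood.

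Let $L$ of type $K_i$ be nondestabilizable. Its standard neighborhood is terminal, and $\tb(L)\le pq$ by Proposition \ref{structure}. If $\tb(L)<pq$, the splitting has $n=0$, so $U$ is terminal with $v(U)\in B(f)$. By Proposition \ref{upper} and non-resonance, $v(U)=(1,\tau_{i-1})$. Thus $q/p>\tau_{i-1}$, and $L=R(\Lambda)$ with $\tb(\Lambda)=\tau_{i-1}$.

If $\tb(L)=pq$, then $L$ is a divide on a solid torus $V$ of slope $q/p$. Reduce $V$ as far as possible in both directions. In the circle-invariant layer obtained, every dividing arc reaches the outer boundary, so $L$ is isotopic to a divide there. If that torus has more than two curves, it is terminal and hence extremal. Then (F5) carries $L$ to a divide on a two-curve torus. So we may assume $V$ is two-curve.

No approximant of $f$ is the vector of a terminal torus. Hence $V$ thickens to a standard neighborhood of some $\Lambda$ with $\tb(\Lambda)=\lceil q/p\rceil$, and $q/p<\tau_{i-1}$. By (F2), $L$ is the divide $L^\pm(\Lambda)$ of slope $q/p$ in the basic slice between $\Lambda$ and its stabilization $S_\pm\Lambda$.

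The rest is the argument of \cite[\S3]{EH2}. With $b=p\lceil q/p\rceil-q$ one has
\begin{gather*}
R(\Lambda)=S_\mp^{\,b}L^\pm(\Lambda),\qquad R(S_\pm\Lambda)=S_\pm^{\,p-b}L^\pm(\Lambda)\qquad\mbox{if }\tb(\Lambda)=\lceil q/p\rceil,\\
R(S_\pm\Lambda)=S_\pm^{\,p}R(\Lambda)\qquad\mbox{if }\tb(\Lambda)<q/p.
\end{gather*}
The nondestabilizable knots have rotation numbers $p\,\mathrm{rot}(\Lambda)$ in the first case and $p\,\mathrm{rot}(\Lambda)\pm b$ in the second. These distinguish them, by induction. The displayed relations and the simplicity of $K_{i-1}$ show that two with consecutive rotation numbers become isotopic at the first stabilizations with equal invariants. So $K_i$ is Legendrian simple.

\claim2{\em If $i$ is the first resonant stage, $K_i$ is not transversally simple.}

Here $q_1>0$ and $i\ge2$. Let $v\in E_{i-1}$ be an approximant of $f$, and put $\chi=\chi_{i-1}$. Proposition \ref{exist} gives a terminal torus with vector $v$ and $P=(1,\chi)$. Its core shows that $K_i$ has a transversal representative with self-linking number $pq+p\chi-q$. Complex conjugation reverses the coorientation of the contact structure, and turns this torus into a terminal $N$ with $Q(N)=(-1,-\chi)$.

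By (F4), a two-curve $V\subset N$ with $s(V)\ge\lfloor s(v)\rfloor$ has
$$\sigma(V)=pq-p\chi+q+2\min\{0,\ell(v(V))\}.$$
Let $\sigma_0$ be the maximum of these numbers, attained at $V_0$. If $q/p\le s(v)$, the maximum is attained only at slopes $\ge q/p$. If $q/p>s(v)$, then $v\in B(f)$, and it is attained only at the vector $v$. In either case it is attained only high in $N$. Lemma \ref{arith} gives $q/p<s(v^+)\le\chi$, so $\sigma_0<pq+p\chi-q$.

If $K_i$ were transversally simple, Lemma \ref{chain} would give a chain $V_0,V_1,\dots$ on which $\sigma\ge\sigma_0$ and which ends with $\sigma>\sigma_0$. We show that each $V_r$ lies high in a terminal torus with the same $v$ and $Q$ as $N$. An outward move preserves this, by Proposition \ref{exist}(2). An inward move starts at a non-integral slope, so it ends at a slope $\ge\lfloor s(v)\rfloor$. A two-curve inward reduction of the result has $\sigma\ge\sigma_0$, and therefore lies high. Passing to such reductions also shows that $\sigma(V_r)\le\sigma_0$ for all $r$. This is a contradiction.

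\claim3{\em If $K_{i-1}$ is not transversally simple, neither is $K_i$.}

Let $T_0,T_1$ be non-isotopic transversal knots of type $K_{i-1}$ with the same self-linking number $y$. Take standard neighborhoods of Legendrian approximations with $\tb<q/p$. Both have $\sigma=\sigma_0:=pq+py-q$. We prove:

\smallskip
{\em Every $V$ with $\sigma(V)\ge\sigma_0$ contains a transversal core with $\sel=y$, and any two such cores are transversally isotopic in $S^3$.}
\smallskip

\noindent Nested members of a chain then share this isotopy class. So by Lemma \ref{chain} the cables of $T_0$ and $T_1$ are not isotopic.

For existence, take $V_*$ as in (\ref{star}), and let $\Lambda$ be its Legendrian core of maximal $\tb$. Between the neighborhood of $\Lambda$ and $V_*$, the number $t$ decreases monotonically by less than $p$. So $\sigma_0\le\sigma(V_*)<pq+p\,\sel(\Lambda)-q+2p$, and $\sel(\Lambda)\ge y$ by parity. Now stabilize.

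For uniqueness, (F2) shows that each transversal core is a stabilization of the push-off of the maximal Legendrian core of a two-curve inward reduction of $V$. Equivalences of $S^3$ are contact isotopies \cite{El}. By Lemma \ref{diamond} it remains to compare twins inside a torus $V_4$ with four curves and $\sigma(V_4)\ge\sigma_0$. Let $\Lambda_1,\Lambda_2$ be their maximal cores.

If $V_4$ has an outward reduction, both twins are equivalent to it. Otherwise $V_4$ is terminal. It is then extremal, by Proposition \ref{structure}(2) or, for integral slope, because a meridian disc has just two dividing arcs. By (F5) and Lemma \ref{diamond}, the twins contain up to equivalence a common torus with vector $v^-$, where $v$ is their own vector. It is reached with the pivot of $V_4$.

For non-integral slope this gives $\Lambda_1=\Lambda_2$. For integral slope $r$ it gives $S_-\Lambda_1=S_-\Lambda_2$ if $V_4$ is $P$-extremal, so the push-offs agree. If $V_4$ is $Q$-extremal it gives $S_+\Lambda_1=S_+\Lambda_2$. In that case
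$$\sigma_0\le\sigma(V_4)=pq+p\,\sel(\Lambda_1)-q-2|pr-q|,$$
so $\sel(\Lambda_1)>y$. At least one stabilization is then needed to reach $y$, and the results agree.

\claim4{\em Suppose $K$ and its mirror image are transversally simple. Then every closed braid $\beta$ representing $K$ is related by exchange moves and braid isotopies to a stabilization of the standard braid that depends only on the index and algebraic length of $\beta$.}

The standard braid has minimal index \cite{S}. By the generalized Jones conjecture \cite{DP1,LM}, it has a stabilization $\beta_1$ with the index and algebraic length of $\beta$.

We use rectangular diagrams. A diagram $R$ defines Legendrian knots $L_+(R)$ and $L_-(R)$, for the standard contact structure and its mirror image. A sequence of elementary moves induces a {\em morphism}, that is, an isotopy class of orientation-preserving homeomorphisms of pairs. We need three facts.
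\begin{itemize}
\item[(i)] Closed braids up to exchange moves correspond to diagrams up to exchange moves and two kinds of stabilization. Each kind negatively stabilizes one of $L_\pm$ and preserves the other. The push-offs of $L_\pm$ are the transversal knots of the braid in the two structures \cite{NT,DP1}.
\item[(ii)] Diagrams with Legendrian isotopic $L_+$ are related by moves not including type II (de)stabilizations, and likewise for $L_-$ and type I \cite{NT,DP2}. The proof follows a given Legendrian isotopy move by move, so the moves can be chosen to induce its morphism.
\item[(iii)] If one morphism from $R_1$ to $R$ is induced both by a sequence without type II moves and by a sequence without type I moves, then $R_1$ and $R$ are related by exchange moves. This is the uniqueness statement in the commutation theorem of Dynnikov and Prasolov \cite[Theorem 1.2]{DP2}.
\end{itemize}

Let $R,R_1$ represent $\beta,\beta_1$. By transversal simplicity and (i), we may stabilize them, without changing the braids, so that $L_\pm(R)=L_\pm(R_1)$. By (ii) we get two morphisms from $R_1$ to $R$. They differ by an element of the symmetry group of $K$. By (i)--(iii), it suffices to realize every element of this group by a contactomorphism preserving $L_+(R_1)$, after further negative stabilizations.

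A symmetry preserves each companion torus and acts trivially on its homology. It is isotopic to the identity on each Seifert piece, since the base is a sphere with three distinguishable holes or cone points. So the group is generated by Dehn twists along the companion tori \cite{J}.

The standard braid lies in a rotationally symmetric neighborhood of each companion braid, viewed as a transversal knot. So does $L_+(R_1)$, up to Legendrian isotopy, after enough negative stabilizations. In such a neighborhood, with contact form $d\varphi+r^2d\theta$, cut off the contact Hamiltonian of $a\partial_\varphi+b\partial_\theta$, $a,b\in\mathbb Z$, by a function of $r$ near the boundary. The time-$2\pi$ map is a contactomorphism that fixes the knot and is the Dehn twist in the direction $(a,b)$. This proves Claim 4 and Theorem \ref{main}.
\qed

\section{Appendix: Examples}\label{s:ex}

We list a cable knot by its vectors $f_1,f_2,\dots$, and take $q_1>0$.

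\medskip\noindent{\bf The Etnyre--Honda cable.} For $(2,3),(3,2)$, the approximant $(2,1)$ of $f_2$ lies in $E_1$. Claim 2 gives $\sigma_0=3$, the self-linking number of the examples in \cite{EH2,M2}. By Claim 3, no iterated cable of this knot is transversally simple or exchange reducible.

\medskip\noindent{\bf Exchange reducible families.} If $q_i/p_i>\chi_{i-1}$ for all $i\ge2$, there is no resonance, by Lemma \ref{arith}. So all algebraic knots are exchange reducible. If $K_{i-1}$ is exchange reducible and $q_i<0$, then stage $i$ is not resonant and $E_i$ is empty. So $K_i$ and all its iterated cables are exchange reducible.

\medskip\noindent{\bf A resonance that first appears at the third stage.} The knot $(3,4),(3,2)$ is exchange reducible and has $\chi_2=19$. Since $(8,5)-2(3,2)=(2,1)\in B(f_2)$, we find
$$E_2=\{(3,17)\}\cup\{(k,19):k\ge4\}.$$
So every cable of this knot with slope in $(11/2,6)$ is transversally non-simple. None of the vectors $(k,19)$ accounts for these slopes.

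\medskip\noindent{\bf A resonance coming from tori with many dividing curves.} For $(2,5),(2,1)$, the element $(6,3)$ of $E_1$ is $3f_2$, and
$$E_2=\{(3,6),(4,8)\}\cup\{(k,7):k\ge4\}.$$
Cabling again by $(2,5)$ gives an exchange reducible knot with
$$E_3=\{(2,17)\}\cup\{(k,19):k\ge3\}.$$
Its cables with slope in $(8,9)$ are transversally non-simple.

\medskip
Two questions remain. Theorem \ref{main} identifies the non-simple cable knots, but we have not classified their transversal representatives. We have also not determined whether the negative flypes seen in \cite{M2}, together with exchange moves and destabilizations, reduce every closed braid of a resonant knot to the standard one.

\end{document}
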